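\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}

\begin{document}

\title[The boundary radial Poincar\'e inequality]
{A short proof of the boundary radial Poincar\'e inequality for stable solutions of elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of an estimate of Cabr\'e, which bounds a stable solution of $-\Delta u=f(u)$ near a flat boundary, in $L^1$, by the $L^1$ norm of its radial derivative. The nonlinearity is nonnegative, nondecreasing, and convex. The proof consists of two applications of the Cauchy--Schwarz inequality to the second variation, together with integration by parts and Nash's inequality. It needs no Hessian bound, no higher integrability of the gradient, and no linear regularity theory.
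\end{abstract}

\maketitle

\section{Introduction}

Cabr\'e, Figalli, Ros-Oton, and Serra~\cite{CFRS} proved that, up to dimension~$9$, stable solutions of
$$
-\Delta u=f(u)\qquad\text{in }\Omega\subset\R^n
$$
satisfy H\"older estimates which do not depend on $f$. They assumed $f\ge0$ in the interior and, near the boundary, also that $f$ is nondecreasing and convex. Here $\Omega$ is a bounded domain, $f\in C^1(\R)$, and a solution $u\in C^\infty(\overline\Omega)$ is called {\it stable} when
\begin{equation}\label{stab}
Q(\varphi):=\int_\Omega\bigl(|\nabla\varphi|^2-f'(u)\varphi^2\bigr)\,dx\ge0
\end{equation}
for all $\varphi\in C^1(\overline\Omega)$ which vanish on $\partial\Omega$. By density, \eqref{stab} then holds for all Lipschitz functions vanishing on $\partial\Omega$. These will be our {\it test functions}.

A central step towards the H\"older estimates is to recover the size of $u$ from that of its radial derivative
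$$
u_r=\frac{x}{r}\cdot\nabla u,\qquad r=|x|.
$$
This was done by compactness in \cite{CFRS}. Later, Cabr\'e~\cite{C} replaced the compactness arguments by two inequalities. The interior one holds for every superharmonic function, and Huang, Zhou, and Zou~\cite[Appendix~A]{HZZ} have given it a short proof. Our subject is the boundary one, which is the main result of~\cite{C}.

We write $\R^n_+=\{x_n>0\}$, $B_\rho^+=B_\rho\cap\R^n_+$, and $\partial^0B_\rho^+=\partial B_\rho^+\cap\{x_n=0\}$. A constant is {\it dimensional} if it depends on $n$ alone. The letter $C$ always stands for such a constant.

\begin{theorem}\label{thm:main}
Let $n\ge1$, and let $f\in C^1(\R)$ be nonnegative, nondecreasing, and convex. Suppose that $u\in C^\infty(\overline{B_1^+})$ is a stable solution of $-\Delta u=f(u)$ in $B_1^+$ such that $u\ge0$ in $B_1^+$ and $u=0$ on $\partial^0B_1^+$.

Then,
\begin{equation}\label{main}
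\|u\|_{L^1(B_1^+)}\le C\|u_r\|_{L^1(B_1^+\setminus B_{1/2}^+)},
\end{equation}
where $C$ is a dimensional constant.
\end{theorem}

Inequality \eqref{main} contains both estimates of \cite[Theorem~1.9]{C}, the one between half-annuli and the one between half-balls. In the form \eqref{main}, it appears in \cite[Remark~3.3]{C} for $n\ge3$. It is false for general superharmonic functions, as one sees by regularizing $x_n/|x|$; see \cite[Remark~3.1]{C}.

We keep the starting idea of \cite{C}, which is to compare $u$ with a dilation $u_\la(x)=u(\la x)$ by means of the convexity of $f$. In \cite{C}, and in Erneta's extension~\cite{E} to variable coefficients, the comparison leads to the quantity $\|\nabla(u_\la-u)\|_{L^2}$, which has one derivative too many. To remove it, \cite{C} combines an interpolation inequality in cubes with $W^{1,2+\gamma}$ and $W^{2,1}$ estimates up to the boundary. These come from \cite{CFRS}, and rest on the Sternberg--Zumbrun inequality and its boundary version. The proof in \cite{C} also needs a gradient bound for a mixed Dirichlet--Neumann problem, obtained from Moser iteration and Schauder theory.

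We use none of these results. The only one that we quote is Nash's inequality in $\R^n$. We exploit the fact that $Q$, being nonnegative, satisfies the Cauchy--Schwarz inequality, and that $Q$ is of lower order on nonnegative subsolutions of the linearized operator
$$
L:=-\Delta-f'(u).
$$
That is, if $v\ge0$, $Lv\le0$, and $v\eta$ is a test function, then $Q(v\eta)\le\int v^2|\nabla\eta|^2\,dx$, with no derivative of $v$ on the right. Convexity provides two functions to which this applies.

The first is $u$ itself, which is a subsolution up to the harmless constant $f(0)$. Pairing it with $x\cdot\nabla u$ gives a Caccioppoli inequality, and hence a $W^{1,2}$ bound by $\|u\|_{L^1}$. The second is $(u-u_\la)^+$. Pairing it with an explicit function bounds $\|u\|_{L^1}$ by $\|u_\la-u\|_{L^2}+\|u_r\|_{L^1}$. The theorem follows by interpolating $L^2$ between $L^1$ and $W^{1,2}$.

Several of these ingredients have precedents. The $W^{1,2}$ bound is known from \cite[Propositions~2.5 and~5.5]{CFRS}, where it has a different and longer proof that does not require convexity. Our use of the Pohozaev identity to evaluate $Q$ at $x\cdot\nabla u$ is that of \cite[Lemmas~2.1 and~6.2]{CFRS}. Stability and the equation $L(x\cdot\nabla u)=2f(u)$ have been combined to control $f(u)$ in two recent works. In the interior, \cite{HZZ} does so through the Riesz representation theorem. At the boundary, Le~\cite[Lemma~3.6]{Le} shows in this way that radially constant limits of stable solutions are harmonic, as part of a compactness proof of the H\"older estimate without convexity. Lemma~\ref{lem:super} below is close in spirit to that step. We apply it to $u_\la-u$ rather than to $x\cdot\nabla u$, and this is why neither compactness nor higher integrability of $\nabla u$ is needed; compare with Remark~\ref{rk:convex}. Finally, the separation of radial and spherical derivatives in Lemma~\ref{lem:sphere} is a half-space analogue of the treatment of the interior inequality in \cite[Appendix~A]{HZZ} and in work of Cabr\'e and Saari announced in~\cite{Csurvey}.

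\bigskip

\noindent
{\bf Plan of the paper.} Section~\ref{sect:energy} contains the $W^{1,2}$ bound. Theorem~\ref{thm:main} is proved in Section~\ref{sect:main} for $n\ge2$, and in the Appendix for $n=1$.

\section{The $L^1$ norm controls the energy up to the boundary}\label{sect:energy}

From now on, $u$ and $f$ are as in Theorem~\ref{thm:main}. Integrals with no indicated domain are taken over $B_1^+$. For $0\le s\le1/5$ we set
$$
A_s:=\{x\in\R^n_+\,:\,1/2+s<r<1-s\},\qquad A:=A_0.
$$
For $0<s\le1/10$ we fix a smooth radial function $\eta_s$, with compact support in $\{1/2+s<r<1-s\}$, such that
$$
0\le\eta_s\le1,\qquad\eta_s=1\text{ in }A_{2s},\qquad|\nabla\eta_s|\le2/s.
$$

Let $Q(\varphi,\psi)=\int(\nabla\varphi\cdot\nabla\psi-f'(u)\varphi\psi)\,dx$. This equals $\int\psi L\varphi\,dx$ when $\varphi$ is $C^2$ and $\psi$ is a test function. We will use three facts. First, by \eqref{stab},
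\begin{equation}\label{CS}
|Q(\varphi,\psi)|\le Q(\varphi)^{1/2}Q(\psi)^{1/2}\qquad\text{for all test functions }\varphi,\psi.
\end{equation}
Second, for Lipschitz $v$ and $\eta$ we have $|\nabla(v\eta)|^2=v^2|\nabla\eta|^2+\nabla v\cdot\nabla(v\eta^2)$, and thus
\begin{equation}\label{cut}
Q(v\eta)=\int v^2|\nabla\eta|^2\,dx+Q(v,v\eta^2).
\end{equation}
The third is Nash's inequality~\cite{N}: every compactly supported Lipschitz function $g$ in $\R^n$ satisfies
$$
\|g\|_{L^2}\le C\|g\|_{L^1}^{\theta}\|\nabla g\|_{L^2}^{1-\theta},\qquad\theta:=\frac{2}{n+2}.
$$
If $v\in C^1(\overline{A_s})$ vanishes on $\{x_n=0\}$, we may take $g=v\eta_s$, extended by zero, to obtain
\begin{equation}\label{nash}
\|v\|_{L^2(A_{2s})}\le Cs^{-1}\|v\|_{L^1(A_s)}^{\theta}\|v\|_{W^{1,2}(A_s)}^{1-\theta}.
\end{equation}

\begin{proposition}\label{prop:energy}
Let $m=3/\theta$ and $0<s\le1/5$. Then,
$$
\|u\|_{W^{1,2}(A_s)}\le Cs^{-m}\|u\|_{L^1(A)}.
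$$
\end{proposition}

\begin{proof}
Write $N(s):=\|u\|_{W^{1,2}(A_s)}$.

\vspace{2mm}\noindent
{\it Step 1: We show that, for $0<s\le1/20$,}
\begin{equation}\label{cacc}
N(4s)^2\le Cs^{-2}\|u\|_{L^2(A_{2s})}\,N(s).
\end{equation}

Let $\alpha=\eta_{2s}$, $\beta=\eta_s$, and $w=x\cdot\nabla u$. Both $u$ and $w$ vanish on $\{x_n=0\}$, so $u\alpha$ and $w\beta$ are test functions. We estimate $Q$ at each of them.

By convexity, $Lu=f(u)-f'(u)u\le f(0)$. Fix a nonnegative $\psi\in C_c^\infty(A_{1/5})$ with integral~$1$. As $u\ge0$ and $f$ is nondecreasing,
$$
f(0)\le\int f(u)\psi\,dx=-\int u\,\Delta\psi\,dx\le C\|u\|_{L^2(A_{2s})}.
$$
Hence, by \eqref{cut},
\begin{equation}\label{Qu}
Q(u\alpha)\le\int u^2|\nabla\alpha|^2\,dx+f(0)\int u\alpha^2\,dx\le Cs^{-2}\|u\|_{L^2(A_{2s})}^2.
\end{equation}

Differentiating the equation gives $Lw=2f(u)=-2\Delta u$. We also have the Pohozaev identity
$$
2w\Delta u=\operatorname{div}X+(n-2)|\nabla u|^2,\qquad X:=2w\nabla u-|\nabla u|^2x,
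$$
where $|X|\le3|\nabla u|^2$, and $X_n=0$ on $\{x_n=0\}$. Hence, by \eqref{cut},
\begin{equation}\label{Qw}
\begin{split}
Q(w\beta)&=\int\bigl(w^2|\nabla\beta|^2+X\cdot\nabla(\beta^2)-(n-2)|\nabla u|^2\beta^2\bigr)\,dx\\
&\le Cs^{-2}N(s)^2.
\end{split}
\end{equation}

Since $\beta=1$ on the support of $\alpha$, from \eqref{CS}, \eqref{Qu}, and \eqref{Qw} we get
$$
2\int f(u)u\alpha\,dx=Q(w,u\alpha)=Q(w\beta,u\alpha)\le Cs^{-2}\|u\|_{L^2(A_{2s})}\,N(s).
$$
On the other hand, multiplying the equation by $u\alpha^2$ yields
$$
\int|\nabla(u\alpha)|^2\,dx=\int u^2|\nabla\alpha|^2\,dx+\int f(u)u\alpha^2\,dx.
$$
This proves \eqref{cacc}, because $\alpha=1$ in $A_{4s}$, $f(u)u\alpha^2\le f(u)u\alpha$, and $\|u\|_{L^2(A_{2s})}\le N(s)$.

\vspace{2mm}\noindent
{\it Step 2: Absorption.}

Let $M=\|u\|_{L^1(A)}$ and $S=\sup_{0<s\le1/5}s^mN(s)$. Note that $S$ is finite, since $u$ is smooth in $\overline A$. For $0<s\le1/20$, \eqref{cacc} and \eqref{nash} give
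$$
N(4s)^2\le Cs^{-3}M^\theta N(s)^{2-\theta}.
$$
We multiply by $(4s)^{2m}$ and use that $2m-3=m(2-\theta)$, to find
$$
\bigl((4s)^mN(4s)\bigr)^2\le CM^\theta\bigl(s^mN(s)\bigr)^{2-\theta}\le CM^\theta S^{2-\theta}.
$$
Taking the supremum in $s$ gives $S^2\le CM^\theta S^{2-\theta}$, that is, $S\le CM$.
\end{proof}

\section{A solution close to its dilation is small}\label{sect:main}

In this section $n\ge2$. We will integrate against the nonnegative test function
$$
\xi:=\eta_{1/10}\,h,\qquad\text{where }\ h:=3t-t^2\ \text{ and }\ t:=x_n/r\in[0,1].
$$
The first lemma explains this choice. It does not involve the equation.

\begin{lemma}\label{lem:sphere}
Let $v\in C^2(\overline{A_{1/10}})$ be nonnegative, with $v=0$ on $\{x_n=0\}$. Then,
$$
\|v\|_{L^1(A_{1/5})}\le\int(-\Delta v)\,\xi\,dx+C\|v_r\|_{L^1(A_{1/10})}.
$$
\end{lemma}

\begin{proof}
We have $r^2|\nabla t|^2=1-t^2$ and $-r^2\Delta t=(n-1)t$. Therefore
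$$
-r^2\Delta h=(n-1)t(3-2t)+2(1-t^2)\ge t+(1-t)=1,
$$
and so $-\Delta h\ge1$ in $A$. Let $\eta=\eta_{1/10}$. As $\eta$ is radial and $h$ is $0$-homogeneous, $\nabla\eta\cdot\nabla h=0$. Since $\xi$ and $v\eta$ vanish on $\partial A_{1/10}$, two integrations by parts give
$$
\int(-\Delta v)\,\xi\,dx=\int\bigl(\eta\nabla v\cdot\nabla h+h\,v_r\,\partial_r\eta\bigr)\,dx
=\int\bigl(v\eta\,(-\Delta h)+h\,v_r\,\partial_r\eta\bigr)\,dx.
$$
The lemma follows, because $v\eta\ge0$ and $\eta=1$ in $A_{1/5}$.
\end{proof}

The next lemma is our second and last use of stability. No derivative of $z$ appears on its right-hand side.

\begin{lemma}\label{lem:super}
Let $z\in C^2(\overline{A_{1/20}})$ satisfy $Lz\ge0$, with $z=0$ on $\{x_n=0\}$. Then,
$$
\int\xi\,Lz\,dx\le C\|z\|_{L^2(A_{1/20})}.
$$
\end{lemma}

\begin{proof}
Write $z=z^+-z^-$, where $z^\pm=\max(\pm z,0)$, and let $\eta=\eta_{1/20}$. Since $\eta=1$ on the support of $\xi$,
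$$
\int\xi\,Lz\,dx=Q(z,\xi)=Q(z^+,\xi)-Q(z^-\eta,\xi).
$$
For the first term, we use that $f'(u)z^+\xi\ge0$ and that $z^+=0$ on $\{x_n=0\}$:
$$
Q(z^+,\xi)\le\int\nabla z^+\cdot\nabla\xi\,dx=-\int z^+\Delta\xi\,dx\le C\|z\|_{L^2(A_{1/20})}.
$$
For the second, note that $z^-\eta^2$ and its gradient vanish a.e.\ in $\{z\ge0\}$, while $z^-=-z$ elsewhere. Thus
$$
Q(z^-,z^-\eta^2)=-Q(z,z^-\eta^2)=-\int z^-\eta^2Lz\,dx\le0,
$$
and \eqref{cut} gives $Q(z^-\eta)\le\int(z^-)^2|\nabla\eta|^2\,dx$. Also, $Q(\xi)\le\int|\nabla\xi|^2\,dx\le C$, as $f'\ge0$. By \eqref{CS} we conclude that $|Q(z^-\eta,\xi)|\le C\|z\|_{L^2(A_{1/20})}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n\ge2$]
Let $M=\|u\|_{L^1(A)}$ and $\delta=\|u_r\|_{L^1(A)}$. We fix $\la=1.01$, so that $\la A_{1/40}\subset A_{1/80}$, and we consider in $\overline{A_{1/40}}$ the functions
$$
u_\la(x):=u(\la x)\qquad\text{and}\qquad z:=u_\la-u.
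$$
Both vanish on $\{x_n=0\}$. Since $-\Delta u_\la=\la^2f(u_\la)$, the convexity of $f$ gives
\begin{equation}\label{Lz}
\begin{split}
Lz&=\la^2f(u_\la)-f(u)-f'(u)(u_\la-u)\\
&\ge(\la^2-1)f(u_\la)=(1-\la^{-2})(-\Delta u_\la)\ge0.
\end{split}
\end{equation}

Integrating $u_r$ along rays, we see that
\begin{equation}\label{rays}
\int_{S^{n-1}\cap\R^n_+}|u(a\sigma)-u(b\sigma)|\,d\sigma\le2^{n-1}\delta\qquad\text{for all }a,b\in(1/2,1).
\end{equation}
Taking $b=\la a$ and integrating in $a$, we get $\|z\|_{L^1(A_{1/40})}\le C\delta$. Proposition~\ref{prop:energy}, with $s=1/80$, gives $\|z\|_{W^{1,2}(A_{1/40})}\le CM$. Hence, by \eqref{nash},
\begin{equation}\label{zsmall}
\|z\|_{L^2(A_{1/20})}\le C\delta^\theta M^{1-\theta}.
\end{equation}

If, instead, we integrate \eqref{rays} in $a\in(1/2,1)$ and in $b\in(0.7\la,0.8\la)$, we get $M\le C\delta+C\|u_\la\|_{L^1(A_{1/5})}$. We now apply, in this order, Lemma~\ref{lem:sphere} with $v=u_\la$, inequality~\eqref{Lz}, and Lemma~\ref{lem:super} together with \eqref{zsmall}:
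$$
M\le C\delta+C\int(-\Delta u_\la)\,\xi\,dx\le C\delta+C\int\xi\,Lz\,dx\le C\delta+C\delta^\theta M^{1-\theta}.
$$
By Young's inequality, $M\le C\delta$.

It remains to bound $u$ in $B_{1/2}^+$. Take a nonnegative $\zeta\in C_c^\infty(B_1)$ equal to $1$ in $B_{1/2}$. Then
$$
0\le\int(-\Delta u)\,x_n^2\zeta\,dx=-\int u\,\Delta(x_n^2\zeta)\,dx\le-2\|u\|_{L^1(B_{1/2}^+)}+CM.
$$
Thus $\|u\|_{L^1(B_1^+)}\le CM\le C\delta$, which is \eqref{main}.
\end{proof}

The following observation is not part of the proof above. It shows what one gains by quoting the deeper estimates of~\cite{CFRS}.

\begin{remark}\label{rk:convex}
Lemmas~\ref{lem:sphere} and~\ref{lem:super} do not use the convexity of $f$. Apply them with $v=u$ and $z=x\cdot\nabla u$, for which $Lz=-2\Delta u\ge0$. Together with \eqref{rays}, they give
$$
M\le C\delta+C\|u_r\|_{L^2(A_{1/20})}
$$
for every nonnegative and nondecreasing $f\in C^1(\R)$. For such $f$, Propositions 2.4, 2.5, 5.2, and 5.5 of \cite{CFRS} yield $\|\nabla u\|_{L^{2+\gamma}(A_{1/20})}\le CM$ for a dimensional $\gamma>0$; see \cite[Lemma~3.2]{C}. Interpolating $L^2$ between $L^1$ and $L^{2+\gamma}$, we find again $M\le C\delta$. Therefore, at the price of using that bound, Theorem~\ref{thm:main} holds without the convexity assumption.
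\end{remark}

\appendix

\section{The one-dimensional case}

Here we prove Theorem~\ref{thm:main} for $n=1$, where neither stability nor convexity is needed. Let $\delta=\int_{1/2}^1|u'|\,dx$ and $p=u'(0)$. The function $u$ is concave and $u(0)=0$, so $0\le u\le p$ in $[0,1]$. Since $u'$ is nonincreasing, comparing it with its averages over $(1/2,5/8)$ and $(7/8,1)$ shows that $|u'|\le8\delta$ in $[5/8,7/8]$. By the mean value theorem, $f(u(x_0))=-u''(x_0)\le64\delta$ at some point $x_0$ of this interval.

We multiply the equation by $2u'$ and integrate over $(0,x_0)$. As $f$ is nondecreasing, we obtain
$$
p^2=u'(x_0)^2+2\int_0^{u(x_0)}f(\tau)\,d\tau\le64\delta^2+128\,\delta p.
$$
Hence $\|u\|_{L^1(0,1)}\le p\le129\,\delta$, which is \eqref{main}.

\end{document}
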